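\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\SSS}{\mathcal S}
\begin{document}

{\Large\bfseries How much do intersections know about a curve?}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
Two closed curves on a surface are $k$-equivalent if no curve with $k$ self-intersections tells them apart by intersection. We show that, for every $k$, the roughly $e^L$ curves of length at most $L$ on a closed surface of genus $g$ fall into $\exp\big(L^{(6g-6)/(6g-5)+o(1)}\big)$ classes. So a typical curve is $k$-equivalent to exponentially many others. We then locate the transition to Otal's rigidity theorem: to identify a typical curve of length $L$, it is necessary and sufficient to use curves with on the order of $(\log L)^2$ self-intersections. We also show that a family of curves which identifies all curves must be dense in the unit tangent bundle.

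\section{Introduction}

A simple closed curve is determined by its intersection numbers with finitely many others. Once self-intersections are allowed, this fails badly. The length equivalent curves of Horowitz and Randol \cite{Horowitz,Randol} meet every simple curve equally often, and Leininger \cite{Leininger} found pairs with this property that are not length equivalent. On the other hand, Otal \cite{Otal} showed that a curve is determined by its intersections with \emph{all} curves.

Parlier and Xu \cite{PX} studied what lies in between. Two curves are \emph{$k$-equivalent} if they have the same intersection with every curve that has $k$ self-intersections. They constructed $k$-equivalent pairs and proved that $k$-equivalence implies $0$-equivalence. They showed that curves with at most $K$ self-intersections can be told apart by curves with at most $17K$, and that no finite family suffices. They also asked what a reference system for all closed curves looks like.

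These results leave open how much is lost by testing only against curves of bounded complexity. We measure this loss. Throughout, $\Sigma$ is a closed orientable surface of genus $g\ge2$ with a fixed hyperbolic metric. It has about $e^L/2L$ curves of length at most $L$.

\begin{theorem}\label{thm:count}
Let $N_k(L)$ be the number of $k$-equivalence classes that contain a curve of length at most $L$. For every $k\ge0$ there are $c,C>0$ such that, for large $L$,
\[
c\,L^{\frac{6g-6}{6g-5}}\ \le\ \log N_k(L)\ \le\ C\,L^{\frac{6g-6}{6g-5}}\log L .
\]
\end{theorem}

The exponent does not depend on $k$. We say that a property holds for \emph{almost every} curve if the proportion of curves of length at most $L$ that have it tends to $1$. Classes more than $L$ times smaller than the average contain a proportion at most $1/L$ of the curves, so we obtain:

\begin{corollary}
For every $k\geq 0$, almost every curve of length at most $L$ is $k$-equivalent to $e^{L-o(L)}$ other curves of length at most $L$.
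\end{corollary}

To recover Otal's theorem, $k$ has to grow with $L$. Write $\alpha\approx_k\beta$ if $\alpha$ and $\beta$ have the same intersection with every curve that has \emph{at most} $k$ self-intersections. Our second result finds the right rate.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item For every $\eta>0$ there is $c>0$ such that, if $k\le c(\log L)^2$, almost every curve $\alpha$ of length at most $L$ satisfies $\alpha\approx_k\beta$ for at least $e^{(1-\eta)L}$ curves $\beta$ of length at most $L$.
\item There is $C>0$ such that, if $k\ge C(\log L)^2$, almost every curve $\alpha$ of length at most $L$ satisfies $\alpha\approx_k\beta$ for no curve $\beta\neq\alpha$, of any length.
\end{enumerate}
\end{theorem}

A typical curve of length $L$ has $K\asymp L^2$ self-intersections \cite{Lalley}. For such a curve, the linear bound of \cite{PX} can thus be replaced by one of order $(\log K)^2$, and by nothing of smaller order.

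The method applies to any family $\SSS$ of test curves. Let $N_\SSS(L)$ be the number of distinct functions $i(\alpha,\cdot)|_\SSS$, where $\alpha$ has length at most $L$. Let $h(\SSS)$ be the topological entropy of the geodesic flow on the closure of the set of unit vectors tangent to curves of $\SSS$.

\begin{theorem}\label{thm:dense}
We have $N_\SSS(L)\le e^{(h(\SSS)+o(1))L}$. In particular, a family that distinguishes all curves is dense in $T^1\Sigma$.
\end{theorem}

These results come from three observations.
\begin{enumerate}
\item A test curve sees the short subwords of $\alpha$ only through their numbers of occurrences. It sees a long subword only by running alongside it. This is the \emph{profile lemma}.
\item At scale $r$, a curve with few self-intersections is a sum of curves of length $O(r)$ with few self-intersections. There are only $O(r^{6g-6})$ of those. This is the \emph{circuit lemma}.
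\item Smoothing a crossing of small angle detects whether $\alpha$ passes close to a given tangent vector. This is the \emph{smoothing lemma}.
\end{enumerate}
The exponent in Theorem \ref{thm:count} results from balancing $L/r$ against $r^{6g-6}$.

Several ingredients are classical. We use the sparseness of simple geodesics \cite{BS}, linked pairs \cite{CL}, curve counting \cite{Mirzakhani,ES}, and Rauzy graphs from combinatorics on words. Detecting geodesics through differences of intersection numbers is Otal's idea, and smoothing is studied systematically in \cite{Thurston,MGT}. Theorem \ref{thm:count} is an analogue of the count of convex lattice polygons, where the exponent is $2/3$ \cite{Vershik}. Theorem \ref{thm:threshold} is in the spirit of thresholds for reconstructing a random word from its subwords \cite{AMRW}.

We do not know whether the factor $\log L$ in Theorem \ref{thm:count} is needed, and we do not determine sharp constants in Theorem \ref{thm:threshold}. Nor do we classify length equivalent curves.

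\medskip
{\bf Organization.} Section \ref{sec:prelim} contains background. In Section \ref{sec:profile} we prove the profile lemma and Theorem \ref{thm:dense}. Sections \ref{sec:upper} and \ref{sec:lower} give the two bounds of Theorem \ref{thm:count}, and Section \ref{sec:threshold} is devoted to Theorem \ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and geodesics}

Write $\Sigma=\Gamma\backslash\HH$. A \emph{curve} is a primitive unoriented closed geodesic, and $\ell(\alpha)$ is its length. Its tangent vectors are the unit vectors in both directions. Intersection numbers extend to powers of curves by homogeneity. We let $s_0$ be the systole and put $\varepsilon=\min(1,s_0)/10$. Unless stated otherwise, constants depend only on $\Sigma$ and on the triangulation chosen below.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The number of curves of length at most $x$ is asymptotic to $e^x/2x$ (Huber). A ball of radius $x$ contains $O(e^x)$ points of a $\Gamma$-orbit. Also, $i(\alpha,\beta)=O(\ell(\alpha)\ell(\beta))$.
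\item[(F2)] For fixed $k$, there are $O_k(x^{6g-6})$ curves of length at most $x$ with at most $k$ self-intersections. For large $x$, at least $cx^{6g-6}$ curves of length at most $x$ are simple and non-separating \cite{Mirzakhani,ES}.
\item[(F3)] There is $T_0$ with the following property. Given finitely many geodesic segments, some closed geodesic follows each of them in turn within distance $\varepsilon/2$, with transitions of length at most $T_0$ \cite{Bowen}.
\item[(F4)] If two geodesics of $\HH$ stay $\varepsilon$-close for a time $2t$, the middle tangent vector of one is $O(e^{-t})$-close to a tangent vector of the other. Conversely, if they have $\delta$-close tangent vectors, they stay $\varepsilon/2$-close for a time $\log(1/\delta)-O(1)$ on each side.
\end{enumerate}
We also use the Morse lemma and the local-to-global principle for quasi-geodesics in $\HH$.

\subsection{Two ways to write a curve as a word}

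Fix a point $o$ that lies on no closed geodesic, and a geodesic triangulation of $\Sigma$ whose only vertex is $o$. We also write $o$ for a lift of this point. The edges generate $\Gamma$, and paths along them are called \emph{edge words}. After ordering the generators, each element of $\Gamma$ has a lexicographically first shortest edge word, which we call \emph{canonical}. Subwords of canonical words are canonical.

The dual graph is a trivalent ribbon graph and a spine of $\Sigma\setminus\{o\}$. Its non-backtracking paths are called \emph{dual words}. An oriented curve has a \emph{cutting sequence}, which is a closed dual word. Cutting sequences lift to uniform quasi-geodesics in $\HH$. For a closed word $c$ of either kind, $n_c(v)$ is the number of occurrences of $v$ per period in the periodic extension of $c$.

A \emph{linked pair} in a dual word consists of two strands $xzy$ and $x'zy'$, each read in either direction, where $x\neq x'$ and $y\ne y'$ are letters and the strands exchange sides along $z$. For a primitive closed dual word, the number of linked pairs is its minimal self-intersection number in $\Sigma\setminus\{o\}$ \cite{CL}. So the cutting sequence of a curve with at most $k$ self-intersections has at most $k$ linked pairs.

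\subsection{Counting subwords}

Let $W_k(m)$ be the number of dual words with at most $m$ letters that occur in the cutting sequence of some curve with at most $k$ self-intersections. The first part of the next lemma is due to Birman and Series \cite{BS}. Estimates related to the second appear in \cite{Sapir,Torkaman}.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item For fixed $k$, the function $W_k(m)$ is bounded by a polynomial in $m$.
\item For every $\eta>0$ there is $c>0$ such that $W_k(m)\le e^{\eta m}$ whenever $m$ is large and $k\le cm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word that wraps around its curve is determined by its length and its first period. At the cost of a factor $m$, we therefore count only words contained in one period.

A simple arc in normal position is determined by its numbers of corner arcs and the positions of its endpoints. So polynomially many words with at most $m$ letters come from simple arcs. A segment with at most $k$ self-intersections is a union of at most $k+1$ simple ones, and the first part follows.

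Let $S_j$ be the set of $j$-letter words that occur in bi-infinite dual words without linked pairs. Such bi-infinite words are simple geodesics of the surface with a disk around $o$ removed, so $|S_j|$ is polynomially bounded. Fix $j$ such that $\log(2|S_j|)<\eta j/2$. By compactness there is $J$ such that any word with $j+2J$ letters and no linked pair has its middle $j$ letters in $S_j$.

Suppose that a word containing a linked pair occurs at $f$ positions of a cutting sequence. Taking one strand from each of two occurrences gives at least $f^2/2$ linked pairs, so $f\le\sqrt{2k}$. Hence only $O_j(\sqrt k)$ windows of $j+2J$ letters contain a linked pair.

Now cut the word to be counted into pieces of $j$ letters. All but $O_j(\sqrt k+1)$ of them lie in $S_j$. Specifying the exceptional pieces and then the others gives
\[
W_k(m)\le m^2\,(2|S_j|)^{m/j+1}\,e^{O_j(\sqrt k+1)}.
\]
This is at most $e^{\eta m}$ when $c$ is small and $m$ is large.
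\end{proof}

\section{What a family of curves can see}\label{sec:profile}

\subsection{Intersection as a sum over bigons}

Let $a$ be a closed edge word and $c$ a closed dual word. Suppose that they represent non-trivial classes which are not powers of the same curve. They cross transversally at midpoints of edges, and each crossing has a sign.

A \emph{bigon} is an ordered pair of crossings, possibly equal, of a lift of $a$ with a lift of $c$, taken up to the action of $\Gamma$. Its sign is the product of the two signs. Here lifts are indexed by cosets of the cyclic groups generated by $a$ and $c$.

\begin{lemma}\label{lem:bigons}
The number $i(a,c)$ is the sum of the signs of all bigons. Consequently
\begin{equation}\label{eq:bigons}
i(a,c)=\sum_{u,v}\omega(u,v)\,n_a(u)\,n_c(v),
\end{equation}
where $u$ runs over finite edge words and $v$ over finite dual words. The integer $\omega(u,v)$ depends only on $u$ and $v$. It vanishes unless $u$ and $v$ have lifts whose end edges are dual to each other, in the same or the opposite order.
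\end{lemma}

\begin{proof}
A lift of $a$ and a lift of $c$ have no common endpoint at infinity, so they cross finitely often. Their algebraic intersection is $\pm1$ if their endpoints alternate and $0$ otherwise. Thus $i(a,c)$ is the sum, over orbits of pairs of lifts, of the square of the algebraic intersection. Expanding the squares gives the first claim. The two crossings of a bigon cut out a subword $u$ of $a$ and a subword $v$ of $c$, end edges included. Grouping the bigons by these subwords gives \eqref{eq:bigons}.
\end{proof}

This is a form of the classical equivariant intersection pairing; see \cite{Turaev}.

\subsection{The profile lemma}

Informally, we cut a curve into blocks of length about $r$ and erase what no test curve can follow. What remains is the profile of the curve.

Fix a family $\SSS$ and a large scale $r$. For each curve $\alpha$ with $\ell(\alpha)\ge r$, choose an orientation and $\lfloor\ell(\alpha)/r\rfloor$ equally spaced points on it. Lift these points and replace them, periodically, by nearest points of $\Gamma o$. Join consecutive points by canonical words, which we call \emph{blocks}. This gives a closed edge word $a$ representing $\alpha$. Its lifts are uniform quasi-geodesics, it has $O(\ell(\alpha))$ letters, and each block has at most $C_1r$ letters.

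A canonical word with at most $C_1r$ letters is \emph{thin} if it is empty, or if it has a lift whose two endpoints lie within distance $R$ of a single lift of a curve of $\SSS$. The constant $R$ is fixed in the proof below. It exceeds the diameter of $\Sigma$ and does not depend on $r$ or $\SSS$.

The \emph{profile} of $\alpha$ lists, for each block in order, its longest thin prefix, its longest thin suffix, and whether the whole block is thin. If $\alpha\in\SSS$, every block is thin and the profile determines $\alpha$. Therefore:
\begin{equation}\label{eq:notin}
\text{distinct curves with the same profile do not belong to $\SSS$.}
\end{equation}

Suppose that the curves of $\SSS$ have at most $k$ self-intersections. Up to boundedly many choices, a thin word is determined by a subword of a cutting sequence with at most $C_2r$ letters. There are thus $O(W_k(C_2r))$ thin words. So curves of length at most $L$ have at most
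\begin{equation}\label{eq:profiles}
L\,\big(C\,W_k(C_2r)\big)^{2L/r}
\end{equation}
profiles.

Finally, let $m=\lceil C_3r\rceil$, where $C_3$ is a large constant. A closed dual word is \emph{admissible} if each of its $m$-letter subwords occurs in the cutting sequence of a curve of $\SSS$. Since $r$ is large, admissible words lift to uniform quasi-geodesics. In particular, they represent non-trivial classes.

\begin{lemma}[The profile lemma]\label{lem:profile}
Let $\alpha$ and $\beta$ have the same profile, and let $a$ and $b$ be their edge words. If $c$ is admissible and does not represent a power of $\alpha$ or $\beta$, then
\[
i(\alpha,c)-i(\beta,c)=\sum_{|u|\le C_1r}\ \sum_{|v|\le m}\omega(u,v)\big(n_a(u)-n_b(u)\big)\,n_c(v),
\]
where $|\cdot|$ denotes the number of letters.
\end{lemma}

\begin{proof}
Subtract the two instances of \eqref{eq:bigons}. In a non-zero term, $u$ occurs in $a$ or $b$, $v$ occurs in $c$, and $\omega(u,v)\ne0$. So $u$ and $v$ lift to uniform quasi-geodesics whose endpoints are a bounded distance apart. These lifts stay a uniformly bounded distance from each other.

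If $|u|\le C_1r$, it follows that $|v|\le m$, provided that $C_3$ is large.

Suppose now that $|u|>C_1r$. Any subword of $u$ with at most $C_1r$ letters runs alongside a subword of $c$ with at most $m$ letters, again if $C_3$ is large. By admissibility, it runs alongside a lift of a curve of $\SSS$, at a uniformly bounded distance. We take $R$ larger than this bound. Then every canonical subword of $u$ with at most $C_1r$ letters is thin.

The word $u$ is longer than any block. So each occurrence of $u$ in $a$ or $b$ consists of a suffix of a block, some whole blocks, and a prefix of a block. All of these are thin, so the occurrence can be read from the profile. Hence $n_a(u)=n_b(u)$, and the term vanishes.
\end{proof}

Together with \eqref{eq:notin}, this gives:

\begin{corollary}\label{cor:profile}
The function $i(\alpha,\cdot)|_\SSS$ is determined by the profile of $\alpha$ and the numbers $n_a(u)$ with $|u|\le C_1r$.
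\end{corollary}

\subsection{The proof of Theorem \ref{thm:dense}}

Fix $h>h(\SSS)$. By the definition of entropy through spanning sets, for each $R'$ there are $O_{R'}(e^{hx})$ elements $\varphi\in\Gamma$ such that $d(o,\varphi o)\le x$ and both $o$ and $\varphi o$ lie within $R'$ of a single lift of a curve of $\SSS$. The implied constant here may depend on $\SSS$ and $h$.

Consider a block corresponding to a segment of length $x\le2r$. If its longest thin prefix and suffix are disjoint, their displacements add up to at most $x+O(1)$. If they overlap, the block is the product of a thin word and a suffix of a thin word, and the same bound holds for these two factors. In both cases, there are $r^{O(1)}e^{hx}$ possible entries in the profile.

So curves of length at most $L$ have at most $\exp\big(hL+O(L\log r/r)\big)$ profiles. For fixed $r$, the numbers $n_a(u)$ in Corollary \ref{cor:profile} take polynomially many values in $L$. Letting first $L$ and then $r$ tend to infinity, and then $h$ tend to $h(\SSS)$, proves the bound.

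The geodesic flow is expansive. Its unique measure of maximal entropy has entropy $1$ and full support \cite{Bowen,Bowen2}. A proper closed invariant subset therefore has entropy less than $1$. If $\SSS$ is not dense, $N_\SSS(L)$ is thus exponentially smaller than the number of curves. \qed

\section{From long test curves to short ones}\label{sec:upper}

Corollary \ref{cor:profile} records many more numbers than are needed. When $k$ is fixed, we can replace them by intersections with short curves.

\subsection{The circuit lemma}

\begin{lemma}[The circuit lemma]\label{lem:circuit}
For every $k$ there is $k'$ with the following property. Let $c$ be the cutting sequence of a curve with at most $k$ self-intersections, and let $m\ge3$. There are closed dual words $c_1,\dots,c_n$, not necessarily distinct, such that:
\begin{enumerate}
\item every $m$-letter subword of $c_j$ occurs in $c$;
\item $n_c(v)=\sum_j n_{c_j}(v)$ whenever $|v|\le m$;
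\item each $c_j$ is a primitive word with at most $k'm$ letters and at most $k'$ linked pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of words that occur in $c$ or in its reverse. Call $u\in\mathcal L$ \emph{special} if both of its one-letter extensions to the right are in $\mathcal L$.

We first bound the number of special words of a given length. Let $u\ne u'$ be two of them, with the same last letter, and let $z$ be their longest common suffix. The two strands arrive at $z$ from different sides. We can extend them to the right so that they leave on the opposite sides, and this gives a linked pair of $c$. The linked pair, together with a choice of one of its two ends, determines $\{u,u'\}$.

So if $q$ special words of the same length have the same last letter, then $\binom q2\le2k$. Hence there are $O_k(1)$ special words of each length. The number of words of $\mathcal L$ of a given length thus increases by $O_k(1)$ at each step, and there are $O_k(m)$ of them with $m-1$ letters.

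Form the directed graph whose vertices are the $(m-1)$-letter subwords of $c$ and whose edges are its $m$-letter subwords. Each edge goes from its prefix to its suffix. The word $c$ traces a closed walk in this graph. Decompose the walk into simple directed cycles, and let $c_1,\dots,c_n$ be the corresponding closed words.

The first two properties are immediate. Since its cycle is simple, $c_j$ has $O_k(m)$ letters, and the $(m-1)$-letter subwords starting at its different positions are distinct. In particular, it is primitive.

It remains to count the linked pairs $xzy$, $x'zy'$ of $c_j$. Send each position of $c_j$ to a position of $c$ at which the same $m$-letter word starts. This map is injective, so it injects the linked pairs with $|z|\le m-2$ into those of $c$. There are at most $k$ of them.

If $|z|\ge m-1$, the last $m-1$ letters of $z$ form a special word. This word and its reverse each occur at most once in $c_j$, so it determines the linked pair. There are therefore $O_k(1)$ such pairs.
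\end{proof}

\subsection{The upper bound in Theorem \ref{thm:count}}

Let $\SSS$ be the family of curves with at most $k$ self-intersections, and put $r=L^{1/(6g-5)}$. In this subsection, constants may depend on $k$.

Apply the circuit lemma, with $m=\lceil C_3r\rceil$, to a curve $\gamma\in\SSS$. The words $c_j$ are admissible. Each is represented by a loop of length $O(r)$ with at most $k'$ double points. It is thus a power of a curve in the set
\[
\mathcal T=\{\text{curves of length at most }C_4r\text{ with at most }k'\text{ self-intersections}\},
\]
for a suitable $C_4\geq1$. By (F2), $|\mathcal T|=O(r^{6g-6})$.

Suppose that $\alpha\neq\beta$ are longer than $C_4r$, have the same profile, and have the same intersection with every curve of $\mathcal T$. Neither belongs to $\mathcal T$, and by \eqref{eq:notin} neither belongs to $\SSS$. So the profile lemma applies to the cutting sequence $c$ of $\gamma$ and to every $c_j$. Its right-hand side is linear in the numbers $n_c(v)$ with $|v|\le m$. Hence
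\[
i(\alpha,\gamma)-i(\beta,\gamma)=\sum_j\big(i(\alpha,c_j)-i(\beta,c_j)\big)=0 .
\]
As $\gamma\in\SSS$ was arbitrary, $\alpha\approx_k\beta$.

We now count. There are $e^{O(r)}$ curves of length at most $C_4r$. By \eqref{eq:profiles} and Lemma \ref{lem:words}, there are $\exp O\big((L/r)\log L\big)$ profiles. By (F1), each intersection number with a curve of $\mathcal T$ takes $O(L^2)$ values. Therefore
\[
\log N_k(L)=O\big(r+(L/r)\log L+r^{6g-6}\log L\big)=O\big(L^{\frac{6g-6}{6g-5}}\log L\big).\qquad\qed
\]

\section{Telling curves apart}\label{sec:lower}

\subsection{The smoothing lemma}

Let $\gamma_1$ and $\gamma_2$ be oriented curves that cross at a point $x$, where their tangent vectors $v_1$ and $v_2$ make an angle $\theta$. Let $\gamma_3$ be the loop that follows $\gamma_1$ and then $\gamma_2$. It lifts to a broken geodesic $B$, whose pieces have length at least $s_0$ and which turns by $\theta$ at each corner. For a curve $\alpha$, put
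\[
E(\alpha)=i(\alpha,\gamma_1)+i(\alpha,\gamma_2)-i(\alpha,\gamma_3).
\]

\begin{lemma}[The smoothing lemma]\label{lem:smooth}
There are $c,C>0$ such that the following hold for all sufficiently small $\theta$.
\begin{enumerate}
\item If a lift of $\alpha$ crosses two consecutive pieces of $B$ transversally at interior points, then $E(\alpha)>0$.
\item There is a unit vector $w$ within $C\theta$ of $v_1$ such that $E(\alpha)>0$ whenever $\alpha$ has a tangent vector within $c\theta$ of $w$.
\item If $\alpha$ has no tangent vector within $C\theta$ of $v_1$, then $E(\alpha)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient $\alpha$, and regard the points of each lift $\Lambda$ as lying on the left of $\Lambda$. Count the times at which $B$ changes sides with respect to some lift. Over one period, this count is $i(\alpha,\gamma_1)+i(\alpha,\gamma_2)$.

The lifts that separate the endpoints of $B$ contribute an odd number of changes, and they form $i(\alpha,\gamma_3)$ orbits under $\gamma_3$. The other lifts contribute an even number, counted per period if the lift is the axis of $\gamma_3$. So $E(\alpha)\ge0$, with strict inequality exactly when $B$ changes sides at least twice with respect to some lift. This proves the first statement.

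For the second, take the points of $B$ at distance $\varepsilon$ before and after a corner at which $B$ passes from $\gamma_1$ to $\gamma_2$. The geodesic through them meets both pieces at angles comparable to $\theta$. Let $w$ be its tangent vector nearest to the corner. Every geodesic within $c\theta$ of $w$ still crosses both pieces.

For the third, suppose that $B$ changes sides twice with respect to $\Lambda$. Each piece accounts for at most one change, so $\Lambda$ meets $B$ at points $y$ and $y'$ with a corner $z$ between them. If $y=y'=z$, the two pieces at $z$ lie on the same side of $\Lambda$. Then $\Lambda$ makes an angle at most $\theta$ with each of them.

In general, the direction from $z$ to any later point of $B$ differs from that of the outgoing piece by $O(\theta)$. Indeed, by the sine rule, the effect of the $j$-th later corner is exponentially small in $j$. The same holds for earlier points and the incoming piece. So the triangle $yzy'$, which may be degenerate, has exterior angle $O(\theta)$ at $z$. Hence $\Lambda$ has a tangent vector within $O(\theta)$ of a lift of $v_1$.
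\end{proof}

\subsection{A test for each simple curve}

Let $\mathcal A$ be the set of non-separating simple curves of length at most $r$, where $r$ is large.

\begin{lemma}\label{lem:angle}
For each $\gamma\in\mathcal A$ there is a simple curve that meets $\gamma$ exactly once, at an angle $\theta_\gamma\in[e^{-8r},e^{-6r}]$.
\end{lemma}

\begin{proof}
Write $\gamma=\operatorname{diag}(\lambda,\lambda^{-1})$, with $1<\lambda\le e^{r/2}$. Let $\delta=\left(\begin{smallmatrix}p&q\\q'&p'\end{smallmatrix}\right)$, with positive trace, represent a simple curve meeting $\gamma$ once, based at the crossing. The axes cross, so $qq'>0$ and $p,p'>0$.

The commutator of $\gamma$ and $\delta$ is hyperbolic, and its trace is $2-qq'(\lambda-\lambda^{-1})^2$. This trace is thus less than $-2$, which gives $qq'>4e^{-r}$.

The elements $\gamma^n\delta$ represent Dehn twists of $\delta$, so they are simple and meet $\gamma$ once. The angle $\theta_n$ satisfies
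\[
\cot\theta_n=\frac{p\lambda^n-p'\lambda^{-n}}{2\sqrt{qq'}}=b\,\sinh\big((n-n_0)\log\lambda\big),
\]
where $n_0$ is real and $b=\sqrt{1+1/qq'}\le e^{r/2}$. Take the least $n$ with $\cot\theta_n\ge e^{6r}$. Since $\sinh(x+y)\le e^y(\max(\sinh x,0)+1)$ for $y\ge0$, we have
\[
\cot\theta_n\le e^{r/2}(e^{6r}+e^{r/2})\le e^{7r}.\qedhere
\]
\end{proof}

Apply the smoothing lemma with $\gamma_1=\gamma$ and with this curve as $\gamma_2$. We obtain a function $E_\gamma$ and a vector $w_\gamma$. The loop $\gamma_3$ is a Dehn twist of $\gamma_2$, so all three curves are simple. Thus $E_\gamma(\alpha)$ depends only on the $0$-equivalence class of $\alpha$.

\subsection{The lower bound in Theorem \ref{thm:count}}

Let $A\subset\mathcal A$ be non-empty. For each $\gamma\in A$, take the geodesic segment of length $18r$ centered at $w_\gamma$. By (F3), there is a closed geodesic $\alpha_A$ of length $O(r|\mathcal A|)=O(r^{6g-5})$ that follows all these segments. If it is not primitive, we use the underlying curve. We claim that, for $\gamma\in\mathcal A$,
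\[
E_\gamma(\alpha_A)>0\iff\gamma\in A .
\]

If $\gamma\in A$, then by (F4) the curve $\alpha_A$ passes within $O(e^{-9r})$ of $w_\gamma$. This is less than $c\theta_\gamma$, so $E_\gamma(\alpha_A)>0$.

Conversely, suppose that $E_{\gamma'}(\alpha_A)>0$. By the smoothing lemma and (F4), $\alpha_A$ stays $\varepsilon$-close to $\gamma'$ for a time $12r-O(1)$. By construction, $\alpha_A$ consists of stretches of length $12r-O(1)$ that are $\varepsilon$-close to curves of $A$, separated by gaps of length at most $6r+O(1)$. So $\gamma'$ and some $\gamma\in A$ have lifts that stay $2\varepsilon$-close for a time
\[
3r-O(1)>\ell(\gamma)+\ell(\gamma').
\]

Let $\varphi$ and $\varphi'$ be the primitive translations along these lifts, in their common direction. The products $\varphi\varphi'$ and $\varphi'\varphi$ send the starting point to points at distance at most $8\varepsilon<s_0$. So they are equal, the two axes coincide, and $\gamma'=\gamma\in A$. This proves the claim.

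The curves $\alpha_A$ are therefore pairwise not $0$-equivalent. By (F2), there are at least $2^{cr^{6g-6}}-1$ of them. Taking $r$ to be a small multiple of $L^{1/(6g-5)}$ proves the bound for $k=0$. Since $k$-equivalence implies $0$-equivalence \cite[Theorem 1.1]{PX}, the bound holds for every $k$. \qed

\section{How complicated must the test curves be?}\label{sec:threshold}

\subsection{Below the threshold}

We prove the first part of Theorem \ref{thm:threshold}. Let $\SSS$ be the family of curves with at most $k$ self-intersections. Put $r=c_0\log L$, where $c_0$ is so small that at most $\sqrt L$ edge words have at most $C_1r$ letters. The numbers $n_a(u)$ in Corollary \ref{cor:profile} then take $\exp O(\sqrt L\log L)$ values. Only polynomially many curves are shorter than $r$.

By Lemma \ref{lem:words}, there is $c>0$ such that $W_k(C_2r)\le e^{\eta r/8}$ when $k\le c(\log L)^2$ and $L$ is large. By \eqref{eq:profiles}, there are then at most $e^{\eta L/4+o(L)}$ profiles.

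So the curves of length at most $L$ fall into at most $e^{\eta L/2}$ classes for $\approx_k$. The classes with at most $e^{(1-\eta)L}+1$ members contain $o(e^L/L)$ curves in total, provided that $\eta<1$, as we may assume. \qed

\subsection{Above the threshold}

Call a curve \emph{$\delta$-separated} if no two distinct lifts have tangent vectors within $\delta$ of each other. The following is a quantitative form of Otal's theorem, in terms of this quantity alone.

\begin{proposition}\label{prop:otal}
Let $\delta$ be small and let $\alpha$ be $\delta$-separated. For every curve $\beta\ne\alpha$ there is a curve $\gamma$ of length $O(\log(1/\delta))$ such that $i(\alpha,\gamma)\ne i(\beta,\gamma)$.
\end{proposition}

\begin{proof}
Fix a lift $\tilde\beta$. For each lift of $\alpha$, consider the times at which the tangent vector of $\tilde\beta$ is at distance less than $\delta/2$ from a tangent vector of that lift. These sets of times are open and pairwise disjoint. If they covered $\mathbb R$, then $\tilde\beta$ would stay close to a single lift of $\alpha$, and $\beta$ would equal $\alpha$. So $\tilde\beta$ has a tangent vector, at a point $y$, whose distance from all tangent vectors of lifts of $\alpha$ is at least $\delta/2$.

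Let $\theta=c_1\delta$, with $c_1$ small. Let $y_-$ and $y_+$ be the points of $\tilde\beta$ at distance $\varepsilon$ from $y$. Let $x$ be at distance $\theta$ from $y$ on the perpendicular to $\tilde\beta$. The line from $y_-$ to $x$ and the line from $x$ to $y_+$ meet each other, and meet $\tilde\beta$, at angles comparable to $\theta$.

By (F3) and (F4), we can approximate the tangent vectors of these lines at $x$ to within $\theta^3$ by lifts of curves $\gamma_1$ and $\gamma_2$ of length $O(\log(1/\delta))$. These lifts cross near $x$, at an angle comparable to $\theta$. The line $\tilde\beta$ crosses the first near $y_-$ and the second near $y_+$. By the first part of the smoothing lemma, $E(\beta)>0$.

The vector $v_1$ is within $O(\theta)$ of the tangent vector of $\tilde\beta$ at $y$. If $c_1$ is small, the third part of the lemma gives $E(\alpha)=0$. So one of $\gamma_1$, $\gamma_2$ and the curve underlying $\gamma_3$ distinguishes $\alpha$ from $\beta$.
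\end{proof}

\begin{lemma}\label{lem:sep}
Almost every curve of length at most $L$ is $L^{-21}$-separated.
\end{lemma}

\begin{proof}
Put $\rho=5\log L$. We may discard the curves of length at most $10\rho$. Suppose that $\alpha$, of length $T\le L$, is not $L^{-21}$-separated. Let $\tilde\alpha(t)$ be a lift parametrized by arclength. By (F4), there are times $s,s'$, a sign, and $\varphi\in\Gamma$ not preserving $\tilde\alpha$, such that
\[
d\big(\varphi\tilde\alpha(s+t),\tilde\alpha(s'\pm t)\big)\le\varepsilon\qquad\text{for }|t|\le4\rho .
\]
Let $I$ and $I'$ be the two intervals of $\mathbb R/T\mathbb Z$ described by $s+t$ and $s'\pm t$ for $0\le t\le\rho$.

Whenever we cut $\alpha$ into boundedly many intervals, it is conjugate to a product of elements of $\Gamma$, one for each interval. The displacement of each element exceeds the length of its interval by $O(1)$.

{\bf Case 1.} The intervals $I$ and $I'$ are disjoint. Cut $\alpha$ at their endpoints. The element of $I'$ is determined by that of $I$ up to boundedly many choices. By (F1), there are $O(L^3e^{L-\rho})$ such curves.

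{\bf Case 2.} They meet, and the sign is negative. Then $s+t\equiv s'-t \pmod T$ for some $t\in[0,\rho]$. After composing $\varphi$ with a translation along $\tilde\alpha$, it moves $\tilde\alpha(s+t)$ by at most $\varepsilon<s_0$. It is then the identity, which is a contradiction.

{\bf Case 3.} They meet, and the sign is positive. Compose $\varphi$ with a translation along $\tilde\alpha$, and exchange $s$ and $s'$ if necessary, so that $s'=s+\sigma$ with $0\le\sigma\le\rho$. As $\varphi\ne1$, we have $\sigma\ge s_0-\varepsilon\ge9\varepsilon$. Choose an integer $j$ with $3\rho\le j\sigma\le4\rho$. Then
\[
d\big(\varphi^j\tilde\alpha(s),\tilde\alpha(s+j\sigma)\big)\le j\varepsilon\le4\rho/9 .
\]
We may assume that $\tilde\alpha(s)$ is a bounded distance from $o$. There are $O(e^\rho)$ choices for $\varphi$ and $O(\rho)$ for $j$. There are then $O(e^{4\rho/9})$ choices for the element of $[s,s+j\sigma]$, and $O(e^{L-3\rho})$ for the element of the complementary interval. This gives $O(e^{L-\rho})$ curves.

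In total there are $O(e^L/L^2)$ exceptions, among about $e^L/2L$ curves.
\end{proof}

By Proposition \ref{prop:otal} and Lemma \ref{lem:sep}, almost every curve of length at most $L$ is distinguished from every other curve by the curves of length $O(\log L)$. By (F1), these have $O((\log L)^2)$ self-intersections. This proves the second part of Theorem \ref{thm:threshold}. \qed

\end{document}
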